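\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}

\newcommand{\definitive}[1]{\textbf{#1}}
\newcommand{\intr}[1]{\llbracket #1\rrbracket}
\newcommand{\sintr}[1]{\|#1\|}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\Tay}{\mathcal{T}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rp}{\overline{\mathbb{R}}_+}
\newcommand{\Strat}{\mathsf{Strat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\evm}{\mathrm{ev}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tto}{\Rightarrow}
\newcommand{\Mf}{\mathcal{B}}

\begin{document}

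\title{Strategies as Taylor Expansions, and Their Universal Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blondeau-Patissier, Clairambault and Vaux Auclair proved that the game
semantics of a simply typed resource term is its normal form. To do so, they
organized weighted strategies into a \emph{resource category}. Their theorem is
about finite approximants of programs, at finite types.

We extend it to the programs themselves and to infinite types, and we turn it
into a characterization of the game model. First, we show that every closed
resource category with countable sums induces a cartesian closed differential
category. Second, we prove that the strategy of a differential $\lambda$-term,
typed or untyped, is the normal form of its Taylor expansion, coefficients
included. Third, we show that a model validates this Taylor expansion if and
only if its recursive types are \emph{rigid}, if and only if it receives a
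structure-preserving functor from strategies, which is then unique. In
particular, strategies on finite arenas yield the free cartesian closed
differential category with countable sums satisfying Taylor's formula.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Taylor expansion} of Ehrhard and Regnier~\cite{ER08} presents a
$\lambda$-term as an infinite weighted sum of \emph{resource terms}, each of
which uses its arguments a fixed number of times. \emph{Game
semantics}~\cite{HO00} presents it as a collection of finite dialogues with an
environment. Tsukada and Ong~\cite{TO16} discovered that the two kinds of
approximant are the same: normal $\eta$-long resource terms are plays, up to the
scheduling chosen by Opponent.

Blondeau-Patissier, Clairambault and Vaux Auclair~\cite{BCVA25} made this
correspondence quantitative and compositional. They replace plays with causal
structures called \emph{isogmentations}, and show that weighted sums of
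isogmentations form a closed \emph{resource category} $\Strat$. Their main
theorem~\cite[Corollary~7.4]{BCVA25} reads $\intr{s}=\sintr{\NF(s)}$. Here $s$
is a simply typed $\eta$-long resource term, $\intr s$ is its strategy, $\NF$ is
normalization, and $\sintr{-}$ is the bijection from normal terms to
isogmentations.

This theorem does not cover $\lambda$-terms, whose arguments may be used
arbitrarily often. Its authors ask whether a resource category with enough sums
always induces a model of the differential $\lambda$-calculus. In their later
work on the untyped calculus~\cite{BCVA26}, they leave open the construction of
a cartesian closed category in which Taylor expansion relates the
interpretations of $\lambda$-terms and of resource terms. The untyped case has a
difficulty of its own. The expansion of a variable is an infinitely deep
$\eta$-expansion, and in some models it does not denote the identity
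(Example~\ref{ex:rel}).

Our first contribution answers the categorical question. Every closed resource
category with countable sums induces a cartesian closed differential category
satisfying Taylor's formula. Under a suitably weakened notion of closure, all
such categories come from resource categories (Theorem~\ref{th:ccdc}).

Our second contribution is the identity
\begin{equation}\label{eq:main}
  \intr{M}\;=\;\intr{\Tay(M)}\;=\;\sintr{\NF(\Tay(M))}
\end{equation}
in $\Strat$, where $\Tay$ is the $\eta$-long Taylor expansion
(Theorem~\ref{th:games}). The term $M$ may mix ordinary applications, linear
arguments and countable weighted sums. Its types may be infinite trees, so that
the pure $\lambda$-calculus and fixed point combinators are included.

Our third contribution, which is the main result, shows that this property
characterizes $\Strat$. Call a model \emph{rigid} if the recursive equations
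describing $\eta$-expansion have the identity as their only solution. We prove
that a model satisfies $\intr M=\intr{\Tay(M)}$ exactly when it is rigid, and
that the game model is initial among rigid models (Theorem~\ref{th:main}). At
finite types rigidity is automatic, and we obtain a description of the free
cartesian closed differential category with Taylor's formula
(Corollary~\ref{cor:free}).

\paragraph{Related work.}
For simply typed $\lambda$-terms, \eqref{eq:main} is the commutation of the
squares $(a)$ and $(b)$ in the introduction of~\cite{BCVA25}. It was announced
as work in progress in~\cite{BCVA24}, after a statement in~\cite{TO16}, and we
claim no priority for that case. The typed model is also the subject of
Blondeau-Patissier's thesis~\cite{B25}, which we have not been able to consult.
The infinite binders and the expansion $\Tay$ used below are typed versions of
those of~\cite{BCVA26}, where the untyped bijection $\sintr{-}$ is established.

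Writing promotion as an exponential series is due to Ehrhard and
Regnier~\cite{ER06a,ER08}; see~\cite{GTW26} for its connection with free
exponentials. Taylor's formula in cartesian differential categories is studied
in~\cite{M12,L24,W25}. Blondeau-Patissier~\cite{B24} builds resource categories
from monoidal differential categories, without closure. Garner and
Lemay~\cite{GL21} embed cartesian differential categories into coKleisli
categories of monoidal ones. Laird, Manzonetto and McCusker~\cite{LMM13} obtain
differential categories, including categories of games, by adding sums and
splitting idempotents. Rigidity is an adaptation of the minimal invariants of
Freyd and Pitts~\cite{F90,P96}. Finally, Clairambault and Paquet~\cite{CP21}
collapse thin concurrent games onto weighted relations. For $\Strat$, such a
collapse is one instance of our universal property.

\paragraph{Outline of the paper.}
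Section~\ref{sec:prelim} recalls resource categories, and
Section~\ref{sec:promotion} relates them to cartesian closed differential
categories. In Section~\ref{sec:taylor} we interpret the calculi and show that
rigidity is equivalent to the soundness of Taylor expansion.
Section~\ref{sec:games} treats strategies, and Section~\ref{sec:universal}
proves their universal property. Two constructions are deferred to appendices.

\section{Preliminaries on resource categories}
\label{sec:prelim}

\paragraph{Coefficients.}
Let $\K$ be a commutative semiring with countable sums, in which the positive
integers are invertible. Countable sums always extend finite ones and are
invariant under regrouping, and products distribute over them. A
\definitive{complete module} is a $\K$-module with countable sums, over which
the action distributes in both arguments. A map of complete modules is
\definitive{linear} if it preserves countable linear combinations. From
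Section~\ref{sec:games} to Section~\ref{sec:conclusion}, $\K$ is
$\rp=[0,+\infty]$.

\paragraph{Resource categories.}
We treat monoidal categories as strict and write composition by juxtaposition.
A \definitive{resource category}~\cite[Section~6.1]{BCVA25} is a symmetric
monoidal category $(\C,\otimes,I)$ enriched in commutative monoids, with the
following data. Each object $A$ is a commutative and cocommutative bialgebra
$(\delta,\epsilon,\mu,\eta)$, the structures on $I$ and $A\otimes B$ being the
canonical ones. Each $A$ also carries a \definitive{pointed identity} $p_A$,
that is, an idempotent such that
\begin{equation}\label{eq:pid}
  \delta p=p\otimes\eta+\eta\otimes p,\qquad
  p\mu=p\otimes\epsilon+\epsilon\otimes p,\qquad
  \epsilon p=0,\qquad p\eta=0 .
\end{equation}
These axioms are self-dual. We call $\C$ \definitive{closed} if it is monoidal
closed and $p_{A\tto B}=\id_A\tto p_B$. We call it \definitive{complete} if its
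homsets are complete modules, and composition and tensor are linear in each
argument.

A morphism $f$ is \definitive{pointed} if $pf=f$, \definitive{co-pointed} if
$fp=f$, and \definitive{bipointed} if it is both. We write $\C_\bullet(A,B)$ for
the pointed morphisms. We set
\begin{gather*}
  \tuple{f,g}=(f\otimes g)\delta,\qquad f*g=\mu\tuple{f,g},\qquad
  1=\eta\epsilon,\\
  \fst=\id\otimes\epsilon,\qquad \snd=\epsilon\otimes\id,\qquad
  \inl=\id\otimes\eta,\qquad \inr=\eta\otimes\id .
\end{gather*}
Each homset is a commutative semiring with product $*$ and unit $1$, and
\begin{equation}\label{eq:basic}
\begin{gathered}
  \tuple{f,g}=(\inl\,f)*(\inr\,g),\qquad
  f\otimes g=\tuple{f\,\fst,\,g\,\snd},\\
  (f\otimes g)*(f'\otimes g')=(f*f')\otimes(g*g').
\end{gathered}
\end{equation}
Comonoid morphisms include $\delta,\epsilon,\mu,\eta$ and the symmetries, and
they are stable under composition and tensor. Precomposition with a comonoid
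morphism preserves $*$, $1$ and pairing. Postcomposition with a monoid morphism
preserves $*$ and $1$.

\begin{lem}[{\cite[Lemmas~6.4 and~6.7]{BCVA25}}]\label{lem:key}
Let $f_1,\dots,f_n\in\C_\bullet(W,A)$ have product $f$. For
$S\subseteq\{1,\dots,n\}$, let $f_S$ be the product of the $f_i$ with $i\in S$.
Then $\delta f=\sum_S\tuple{f_S,f_{S^c}}$. Moreover $\epsilon f=0$ unless $n=0$,
and $pf=0$ unless $n=1$.
\end{lem}

No axiom of resource categories relates the pointed identities of different
objects. So this lemma, and Lemma~\ref{lem:prom} below, remain true when $p_A$
is replaced with any other pointed identity on $A$.

\section{Promotion in Resource Categories}
\label{sec:promotion}

In this section, $\C$ is a complete resource category.

\subsection{Analytic Resource Categories}

The \definitive{promotion} of a morphism $f$ is
$f^!=\sum_{n\geq0}\frac{1}{n!}f^{*n}$.

\begin{lem}\label{lem:prom}
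Promotion has the following properties.
\begin{enumerate}[(1)]
\item $0^!=1$ and $(f+g)^!=f^!*g^!$.
\item $f^!h=(fh)^!$ for every comonoid morphism $h$.
\item If $f$ is pointed, then $f^!$ is a comonoid morphism and $pf^!=f$. Hence
  $lf^!=lf$ for every co-pointed $l$.
\item If $f$ is co-pointed, then $f^!$ is a monoid morphism and $f^!p=f$. Hence
  $f^!k=fk$ for every pointed $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is the binomial formula, and (2) holds term by term. For (3),
Lemma~\ref{lem:key} gives $\epsilon f^!=\epsilon$, $pf^!=f$ and
\[
  \delta f^!=\sum_{j,k}\frac{1}{(j+k)!}\binom{j+k}{j}\tuple{f^{*j},f^{*k}}
  =\tuple{f^!,f^!}.
\]
Item (4) is dual to (3).
\end{proof}

\begin{defi}
A complete resource category is \definitive{analytic} if $p_A^!=\id_A$ for every
object $A$.
\end{defi}

This is not automatic, since $0$ is always a pointed identity. When $\C$ is
analytic, Lemma~\ref{lem:prom}(2) gives
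\begin{equation}\label{eq:comon}
  h=(ph)^!\qquad\text{for every comonoid morphism $h$.}
\end{equation}
So promotion is a bijection from pointed morphisms to comonoid morphisms.

\begin{lem}\label{lem:tensor}
Let $r,r'$ be pointed identities on $A$, and $s$ a pointed identity on $B$.
\begin{enumerate}[(1)]
\item $r\oplus s:=r\otimes1+1\otimes s$ is a pointed identity on $A\otimes B$,
  and $(r\oplus s)^!=r^!\otimes s^!$.
\item If $r^!=r'^{\,!}=\id_A$, then $r=r'$.
\end{enumerate}
In particular, $p_{A\otimes B}=p_A\oplus p_B$ when $\C$ is analytic.
\end{lem}
\begin{proof}
(1) We have $\delta1=1\otimes\eta=\eta\otimes1$, and dually. So both
$r\otimes1$ and $1\otimes s$ satisfy \eqref{eq:pid}, and so does their sum. The
sum is idempotent because $1$ is idempotent and $r1=1r=0$. By \eqref{eq:basic},
its promotion is $(r^!\otimes1)*(1\otimes s^!)=r^!\otimes s^!$.

(2) By \eqref{eq:pid},
$r'(f*g)=\tuple{r'f,\epsilon g}+\tuple{\epsilon f,r'g}$. Since
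$\epsilon r^{*n}=0$ for $n\geq1$, we get $r'r^{*n}=0$ for $n\geq2$. Also
$r'1=0$. Thus $r'=r'r^!=r'r$, and dually $r=r'^{\,!}r=r'r$.
\end{proof}

\paragraph{Biproducts.}
A \definitive{biproduct} of a countable family $(A_j)_{j\in J}$ is an object $P$
with bipointed morphisms $\iota_j:A_j\to P$ and $\pi_j:P\to A_j$ such that
\[
  \pi_j\iota_j=p_{A_j},\qquad \pi_k\iota_j=0\ \ (k\neq j),\qquad
  \textstyle\sum_j\iota_j\pi_j=p_P .
\]
Then $f\mapsto(\pi_jf)_j$ is a bijection
$\C_\bullet(W,P)\simeq\prod_j\C_\bullet(W,A_j)$, with inverse
$(f_j)_j\mapsto\sum_j\iota_jf_j$. An object is a biproduct of itself, with
$\iota=\pi=p$. The unit $I$ is the empty biproduct, since
$p_I=\epsilon_Ip_I=0$. If $\C$ is analytic, Lemma~\ref{lem:tensor} makes
$A\otimes B$ a biproduct of $A$ and $B$, with $\pi_1=p\otimes\epsilon$,
$\iota_1=p\otimes\eta$, and symmetrically for the second component. We then
write $(f,g)=\iota_1f+\iota_2g$ for pointed $f$ and $g$. By \eqref{eq:comon},
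\[
  \pi_1^!=\fst,\qquad \pi_2^!=\snd,\qquad \iota_1^!=\inl,\qquad
  \iota_2^!=\inr,\qquad (f,g)^!=\tuple{f^!,g^!}.
\]

\paragraph{Exponentials.}
We shall only need to curry pointed morphisms.

\begin{defi}
An \definitive{exponential} of $B$ by $A$ is an object $E$ with bijections
$\Lambda:\C_\bullet(W\otimes A,B)\simeq\C_\bullet(W,E)$ such that
$\Lambda(f)h=\Lambda(f(h\otimes A))$ for every morphism $h$ of $\C$ with
codomain $W$. We call $\C$ \definitive{weakly closed} if it has all
exponentials.
\end{defi}

Set $\evm=\Lambda^{-1}(p_E)$. Naturality gives $\Lambda^{-1}(g)=\evm(g\otimes
A)$, so $\Lambda$ is linear and $\evm(p_E\otimes A)=\evm$. A closed resource
category is weakly closed, because its currying satisfies
$p\Lambda(f)=\Lambda(pf)$.

\subsection{Cartesian Closed Differential Categories}

Consider a cartesian closed category $\X$ whose homsets are complete modules,
and in which precomposition, pairing $(-,-)$ and currying are linear. Assume
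given linear maps $D:\X(A,B)\to\X(A\times A,B)$. Write
$\partial f(a;v)=Df\circ(a,v)$, and write $\partial^nf(a;v_1,\dots,v_n)$ for the
result of differentiating $n$ times in the argument $a$. We call $\X$ a
\definitive{Taylor category} if:
\begin{enumerate}[(D1)]
\item $\partial f(a;v)$ is linear in $v$;
\item $\partial\,\id(a;v)=v$, $\partial\pi_j(a;v)=\pi_j\circ v$ and
  $D(f,g)=(Df,Dg)$;
\item $\partial(g\circ f)(a;v)=\partial g(f\circ a;\partial f(a;v))$;
\item $\partial(Df)((a,b);(0,d))=\partial f(a;d)$, and
  $\partial(Df)((a,b);(c,0))$ is symmetric in $b$ and $c$;
\item $\partial(\Lambda f)(a;v)=\Lambda(\partial f(a\times\id;v\times0))$;
\item $f\circ(a+v)=\sum_n\frac1{n!}\partial^nf(a;v,\dots,v)$.
\end{enumerate}
Axioms (D1)--(D5) are those of cartesian closed differential
categories~\cite{BCS09,BEM10}, with countable sums. Axiom (D6) is Taylor's
formula~\cite{M12,L24,W25}.

For $\C$ analytic, let $\C_!$ have the objects of $\C$ and the pointed
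morphisms, with identities $p_A$ and composition $g\diamond f=gf^!$. Since
$(g\diamond f)^!=g^!f^!$, promotion identifies $\C_!$ with the category of
comonoid morphisms of $\C$, which is cartesian as in~\cite{F76}. In particular,
$\C_!$ could have been defined without any infinite sum.

\paragraph{Extension of scalars.}
We use one device twice. Let $\K[\vec\varepsilon\,]$ be obtained by adjoining to
$\K$ commuting indeterminates $\varepsilon_1,\dots,\varepsilon_n$ of square
zero. Let $\C[\vec\varepsilon\,]$ have as morphisms the formal sums
$\sum_{S\subseteq\{1,\dots,n\}}\varepsilon^Sf_S$ of parallel morphisms of $\C$,
with composition and tensor extended bilinearly. This is a complete resource
category over $\K[\vec\varepsilon\,]$. It inherits analyticity and biproducts,
which are equational. It also inherits exponentials, with $\Lambda$ applied to
each coefficient.

\begin{thm}\label{th:ccdc}
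Resource categories and Taylor categories are related as follows.
\begin{enumerate}[(1)]
\item If $\C$ is analytic and weakly closed, then $\C_!$ is a Taylor category,
  with $Df=f(\pi_1^!*\pi_2)$.
\item Every Taylor category is isomorphic to one of this form.
\item If $\C$ is any complete closed resource category, there is an analytic,
  weakly closed resource category $\C^\an$ which embeds fully and monoidally in
  the idempotent completion of $\C$, and contains every $(A,p_A^!)$. Thus $\C$
  induces the Taylor category $\C^\an_!$.
\end{enumerate}
\end{thm}
\begin{proof}
Items (2) and (3) are proved in Appendices~\ref{app:converse}
and~\ref{app:analytic}. We prove (1).

Since $\pi_j\diamond f=\pi_jf$, biproducts are products in $\C_!$. We have
$(g\times\id)^!=g^!\otimes A$, so
\[
  \evm\diamond(g\times\id)=\evm(pg^!\otimes A)=\evm(g\otimes A).
\]
Hence exponentials of $\C$ are exponentials of $\C_!$, with the same currying.
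Precomposition, pairing, $\Lambda$ and $D$ are linear.

By Lemma~\ref{lem:prom}, $\partial f(a;v)=f(a^!*v)$. This gives (D1). It also
gives (D2), because $p(a^!*v)=v$ by Lemma~\ref{lem:key}. In $\C[\varepsilon]$ we
have $(a+\varepsilon v)^!=a^!*(1+\varepsilon v)$, so
\[
  f\diamond(a+\varepsilon v)=f\diamond a+\varepsilon\,\partial f(a;v).
\]
Thus (D3) is the coefficient of $\varepsilon$ in the associativity law for
$g\diamond f\diamond(a+\varepsilon v)$. Taking the coefficient of $\varepsilon$
in $Df\diamond(a+\varepsilon c,b+\varepsilon d)=f((a+\varepsilon
c)^!*(b+\varepsilon d))$ gives
\[
  \partial(Df)((a,b);(c,d))=f(a^!*b*c)+f(a^!*d),
\]
which proves (D4). Replacing $a$ with $a+\varepsilon v_{n}$ gives in the same
way, by induction on $n$,
\begin{equation}\label{eq:higher}
  \partial^nf(a;v_1,\dots,v_n)=f(a^!*v_1*\dots*v_n).
\end{equation}
So (D6) follows from $(a+v)^!=a^!*v^!$. Finally,
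$\Lambda(f)(a^!*v)=\Lambda(f((a^!*v)\otimes A))$, and by \eqref{eq:basic}
\[
  (a^!*v)\otimes A=(a^!\otimes A)*(v\otimes1)=(a\times\id)^!*(v\times0).
\]
This proves (D5).
\end{proof}

\section{Taylor Expansion with Infinite Types}
\label{sec:taylor}

\subsection{Resource Terms and Programs}

\paragraph{Types.}
A \definitive{type} is a finite or infinite tree built with the grammar
$A,B::=o\mid A\to B$. Each type $A$ has a finite or infinite list
$(A_0,A_1,\dots)$ of \definitive{arguments}: $o$ has none, and those of $A\to B$
are $A$ followed by those of $B$. A \definitive{universe} is a set of types that
contains $o$ and is closed under subtrees. The main examples are the finite
types, the set $\{o,U\}$ where $U=U\to U$, and the set of all types. We fix a
universe $\Univ$, and uncountably many variables of each type in $\Univ$.

\paragraph{Resource terms.}
\definitive{Resource terms} are generated, up to renaming of bound variables, by
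\[
  s,t::=x\mid\lambda x.s\mid s\,\bar t\mid\lambda\vec x.s\mid s\,\vec t .
\]
A \definitive{bag} $\bar t$ of type $A$ is a finite multiset of terms of type
$A$. A \definitive{sequence} $\vec t$ of type $(A_j)_{j\in J}$, with $J$
countable, is a family of bags $\bar t_j$ of type $A_j$, almost all empty. It
can be written $[t_1]_{j_1}*\dots*[t_n]_{j_n}$, where $[t]_j$ has the single
element $t$ at index $j$, and $*$ is componentwise union. We regard a bag as a
sequence with one index, and write $\bar t::\vec u$ for prepending a bag.

The \emph{unary} constructs $\lambda x.s$ and $s\,\bar t$ are typed as usual.
The \emph{total} ones handle all the arguments of a type $A$ at once. If $s:o$
and $\vec x=(x_i:A_i)_i$, then $\lambda\vec x.s:A$. If $s:A$ and
$\vec t:(A_i)_i$, then $s\,\vec t:o$.

For $\vec t=[t_1]_{j_1}*\dots*[t_n]_{j_n}$, the \definitive{resource
substitution} $s\tuple{\vec t/\vec x}$ is a finite sum. It ranges over the
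bijections from $\{1,\dots,n\}$ to the free occurrences of variables of $\vec x$
in $s$ that send each $k$ to an occurrence of $x_{j_k}$. The corresponding
summand has $t_k$ in place of that occurrence. Reduction is generated by
\[
  (\lambda x.s)\,\bar t\leadsto s\tuple{\bar t/x},\qquad
  (\lambda\vec x.s)\,\vec t\leadsto s\tuple{\vec t/\vec x}
\]
in any context, constructors being multilinear. Each step replaces a term with
finitely many smaller ones, so reduction terminates.

A term is \definitive{long} if it has the form $\lambda\vec y.\,e\,\vec n$, where
$e$ is a variable or a long term, and the elements of $\vec n$ are long. Long
terms reduce to sums of long terms, and the normal ones are those in which every
such $e$ is a variable. We write $\NF(m)$ for a normal form of a long term or
sequence $m$. Its uniqueness will follow from Theorem~\ref{th:sound} and
Proposition~\ref{prop:bij}.

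The calculus of~\cite{BCVA25} is a fragment of the unary one. Long terms of
finite type are the fully applied terms of~\cite{TO16}, and long terms of type
$U$ are the extensional resource terms of~\cite{BCVA26}.

A \definitive{series} is a countable $\K$-linear combination of terms, or of
sequences, of one type. We extend constructors and $\NF$ to series by
multilinearity. For series $S_j$ of type $A_j$, we set
$(S_j)_j^!=\sum_n\frac1{n!}\big(\sum_j[S_j]_j\big)^{*n}$, written $S^!$ when
there is a single index.

\paragraph{Programs and their expansion.}
\definitive{Programs} are the well-typed expressions generated inductively by
\[
  M,N::=x\mid\lambda x.M\mid M[N_1,\dots,N_k;N]\mid\textstyle\sum_j a_jM_j ,
\]
where sums are countable and $a_j\in\K$. The arguments $N_1,\dots,N_k$ are used
exactly once, and $N$ is reusable, as in~\cite{T11}. Ordinary application $MN$
is the case $k=0$, and application to a bag is the case $N=0$. The differential
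application of $M$ to $N$ is $\lambda y.M[N;y]$. Every untyped $\lambda$-term is
a program of type $U$.

Following~\cite{BCVA26}, we define a series $x^\eta$ for each variable by
\begin{equation}\label{eq:eta}
  x^\eta=\lambda\vec y.\,x\,\vec y^{\,!},\qquad\text{where}\quad
  \vec y^{\,!}=(y_i^\eta)_i^! .
\end{equation}
This determines the coefficient of each term by induction on its size. The
\definitive{Taylor expansion} of a program is the series of long terms given by
\begin{align*}
  \Tay(x)&=x^\eta,\\
  \Tay(\lambda x.M)&=\lambda(x,\vec y).S
     \qquad\text{if }\Tay(M)=\lambda\vec y.S,\\
  \Tay(M[N_1,\dots,N_k;N])&=\lambda\vec y.\,\Tay(M)\,
     \big(([\Tay(N_1),\dots,\Tay(N_k)]*\Tay(N)^!)::\vec y^{\,!}\big),
\end{align*}
with $\vec y$ fresh, and by linearity on sums.

\subsection{Interpretation and Soundness}

\begin{defi}
A \definitive{model} of $\Univ$ is an analytic resource category $\C$ together
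with, for each $A\in\Univ$:
\begin{itemize}
\item an object, also written $A$;
\item a biproduct $P_A$ of the arguments $(A_i)_i$;
\item a structure $(\Lambda_A,\evm_A)$ making $A$ an exponential of $o$ by
  $P_A$.
\end{itemize}
We require that $P_o=I$ and that $\Lambda_o$ is the identity.
\end{defi}

An object $o$ of a weakly closed analytic category determines a model of the
finite types. Arrows are interpreted as exponentials, $P_A$ is the tensor of the
$A_i$, and $\Lambda_A$ is iterated currying.

Conversely, arrow types are exponentials in every model. Let $C=A\to B$. Both
$A\otimes P_B$ and $P_C$ are biproducts of the arguments of $C$. So
$\kappa=(\sum_i\iota_i\pi_i)^!:A\otimes P_B\to P_C$ is an isomorphism of
bialgebras, whose inverse is given by the same formula. For pointed
$f:W\otimes A\to B$, let $\Lambda_{A,B}(f)$ be the unique pointed $g:W\to C$
such that
\begin{equation}\label{eq:unary}
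  \evm_C(g\otimes\kappa)=\evm_B(f\otimes P_B).
\end{equation}
Being a composite of natural bijections, $\Lambda_{A,B}$ makes $C$ an
exponential of $B$ by $A$. We write $\evm_{A,B}$ for its evaluation.

\paragraph{Interpretation.}
An \definitive{environment} $\rho$ on an object $W$ assigns to variables $x:A$
morphisms $\rho(x)\in\C_\bullet(W,A)$. It need only be defined on the free
variables at hand. If $P$ is a biproduct of the types of $\vec x$, the
environment $\rho^{\vec x}$ on $W\otimes P$ sends $x_j$ to $\pi_j\snd$, and any
other $y$ to $\rho(y)\fst$. We set
\begin{align*}
  \intr x_\rho&=\rho(x), &
  \intr{[t_1]_{j_1}*\dots*[t_n]_{j_n}}_\rho
     &=\iota_{j_1}\intr{t_1}_\rho*\dots*\iota_{j_n}\intr{t_n}_\rho,\\
  \intr{\lambda x.s}_\rho&=\Lambda_{A,B}\intr s_{\rho^x}, &
  \intr{s\,\bar t\,}_\rho&=\evm_{A,B}\tuple{\intr s_\rho,\intr{\bar t\,}_\rho},\\
  \intr{\lambda\vec x.s}_\rho&=\Lambda_A\intr s_{\rho^{\vec x}}, &
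  \intr{s\,\vec t\,}_\rho&=\evm_A\tuple{\intr s_\rho,\intr{\vec t\,}_\rho}.
\end{align*}
Terms denote pointed morphisms, and sequences denote morphisms into a biproduct.
The clauses are multilinear, so they remain valid for series. In particular
$\intr{(S_j)_j^!}_\rho=(\sum_j\iota_j\intr{S_j}_\rho)^!$.

Programs are interpreted by the same clauses for variables and abstractions, by
linearity for sums, and by
\[
  \intr{M[N_1,\dots,N_k;N]}_\rho=
  \evm_{A,B}\tuple{\intr M_\rho,\;
  \intr{N_1}_\rho*\dots*\intr{N_k}_\rho*\intr N_\rho^!}.
\]
For $k=0$ this is $\evm_{A,B}\diamond(\intr M_\rho,\intr N_\rho)$. So
$\lambda$-terms receive their standard interpretation by the products and
exponentials of $\C_!$, which is invariant under $\beta\eta$-conversion.

\paragraph{Soundness.}
The next lemma reduces resource substitution to ordinary substitution. We write
$s\{\vec S/\vec x\}$ for the series obtained by replacing every free occurrence
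of each $x_j$ with $S_j$, and expanding.

\begin{lem}\label{lem:subst}
Let $s$ be a resource term or a sequence, and $\rho$ an environment on $W$.
\begin{enumerate}[(1)]
\item $\intr s_\rho\,h=\intr s_{\rho h}$ for every comonoid morphism $h:V\to W$.
\item $\intr{s\{\vec S/\vec x\}}_\rho=\intr s_{\rho'}$, where $\rho'$ modifies
  $\rho$ by $\rho'(x_j)=\intr{S_j}_\rho$.
\item $\intr{s\tuple{\vec t/\vec x}}_\rho=
  \intr s_{\rho^{\vec x}}\tuple{\id_W,\intr{\vec t\,}_\rho}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By induction on $s$. Precomposition with $h$ preserves pairings and
products. For abstractions we use the naturality of $\Lambda$, noting that
$h\otimes P$ is a comonoid morphism and that
$\rho^{\vec y}(h\otimes P)=(\rho h)^{\vec y}$.

(2) By induction on $s$. Under a fresh binder $\vec y$, item (1) gives
$\intr{S_j}_{\rho^{\vec y}}=\intr{S_j}_\rho\fst$, which is what the induction
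hypothesis requires. The other cases are immediate.

(3) Write $\vec t=[t_1]_{j_1}*\dots*[t_n]_{j_n}$, and work in the model
$\C[\varepsilon_1,\dots,\varepsilon_n]$. Let
\[
  S_j=\sum_{k\,:\,j_k=j}\varepsilon_kt_k,\qquad
  g=\sum_k\varepsilon_k\iota_{j_k}\intr{t_k}_\rho,\qquad
  h=\tuple{\id_W,g^!}.
\]
Then $h$ is a comonoid morphism, with $\fst\,h=\id_W$ and
$\pi_j\snd\,h=\pi_jg=\intr{S_j}_\rho$. So $\rho^{\vec x}h=\rho'$, and (1) and (2)
give
\[
  \intr{s\{\vec S/\vec x\}}_\rho=\intr s_{\rho^{\vec x}}\tuple{\id_W,g^!}.
\]
Take the coefficient of $\varepsilon_1\cdots\varepsilon_n$ on both sides. In
$s\{\vec S/\vec x\}$ it is $s\tuple{\vec t/\vec x}$, by definition of resource
substitution. In $g^!$, which is the product of the
$1+\varepsilon_k\iota_{j_k}\intr{t_k}_\rho$, it is $\intr{\vec t\,}_\rho$.
\end{proof}

\begin{thm}\label{th:sound}
In every model, the interpretation of resource terms and sequences is invariant
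under reduction.
\end{thm}
\begin{proof}
For any exponential, $\evm\tuple{\Lambda f,u}=f\tuple{\id,u}$. So
Lemma~\ref{lem:subst}(3) treats both kinds of redex, in every environment.
Closure under contexts follows because each clause of the interpretation is
multilinear.
\end{proof}

We also need to know that the unary and total constructs agree.

\begin{lem}\label{lem:coherence}
In every environment,
$\intr{\lambda x.\lambda\vec y.s}=\intr{\lambda(x,\vec y).s}$ and
$\intr{(s\,\bar t\,)\,\vec u}=\intr{s\,(\bar t::\vec u)}$.
\end{lem}
\begin{proof}
Let $C=A\to B$ and $g=\intr{\lambda(x,\vec y).s}_\rho$. We have
$\rho^{(x,\vec y)}(W\otimes\kappa)=(\rho^x)^{\vec y}$. By
Lemma~\ref{lem:subst}(1),
\[
  \evm_C(g\otimes\kappa)=\intr s_{(\rho^x)^{\vec y}}
  =\evm_B(\intr{\lambda\vec y.s}_{\rho^x}\otimes P_B),
\]
and \eqref{eq:unary} yields the first equation.

Next, \eqref{eq:unary} applied to $g=p_C$ gives
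$\evm_C(C\otimes\kappa)=\evm_B(\evm_{A,B}\otimes P_B)$. By coassociativity,
$\evm_B\tuple{\evm_{A,B}\tuple{f,a},b}=\evm_C\tuple{f,\kappa\tuple{a,b}}$.
Moreover $\kappa\tuple{a,b}=(\kappa\,\inl\,a)*(\kappa\,\inr\,b)$. Both
$\kappa\,\inl$ and $\kappa\,\inr$ are monoid morphisms. For $k$ pointed, they
satisfy $\kappa\,\inl\,k=\iota_0k$ and $\kappa\,\inr\,\iota_ik=\iota_{i+1}k$ by
Lemma~\ref{lem:prom}(4). Hence
$\kappa\tuple{\intr{\bar t\,},\intr{\vec u}}=\intr{\bar t::\vec u}$, which gives
the second equation.
\end{proof}

\subsection{Rigid Models}

For $u:P_A\to P_A$, let $u^\dagger=\Lambda_A(\evm_A(A\otimes u))$. This is a
bipointed endomorphism of $A$, and we have $\id^\dagger=p_A$ and
$(uv)^\dagger=v^\dagger u^\dagger$. Given a family $r=(r_A)_{A\in\Univ}$ of
bipointed endomorphisms $r_A:A\to A$, we define another such family by
\[
  \Phi(r)_A=(\vec r_A^{\;!})^\dagger,\qquad\text{where}\quad
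  \vec r_A=\textstyle\sum_i\iota_i\,r_{A_i}\pi_i .
\]
Intuitively, $\Phi(r)_A$ maps $f$ to $\lambda\vec y.\,f\,(r\,y_0)(r\,y_1)\cdots$.
The family $p$ of pointed identities is a fixed point of $\Phi$.

\begin{defi}
A model is \definitive{rigid} if $p$ is the only fixed point of $\Phi$.
\end{defi}

Every model of the finite types is rigid, by induction on types.

\begin{lem}\label{lem:rigid}
A model is rigid iff $\intr{x^\eta}_\rho=\rho(x)$ for all $x$ and $\rho$.
\end{lem}
\begin{proof}
Each term $t$ in the support of $x^\eta$, for $x:A$, has the form
$\lambda\vec y.\,x\,([u_1]_{i_1}*\dots*[u_n]_{i_n})$, with $u_k$ in the support
of $y_{i_k}^\eta$. Define inductively
\[
  b_t=(\iota_{i_1}c_{u_1}\pi_{i_1})*\dots*(\iota_{i_n}c_{u_n}\pi_{i_n}),
  \qquad c_t=b_t^\dagger .
\]
We claim that $\intr t_\rho=c_t\,\rho(x)$. By induction, the sequence in $t$
denotes $b_t\,\snd$ in $\rho^{\vec y}$. So the body of $t$ denotes
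$\evm_A(\rho(x)\otimes b_t)$, whose currying is $b_t^\dagger\rho(x)$.

Let $c_A$ be the sum of the $c_t$, weighted by the coefficients of $x^\eta$.
Then $\intr{x^\eta}_\rho=c_A\,\rho(x)$, so the condition in the statement means
that $c=p$. By \eqref{eq:eta} and multilinearity, $c=\Phi(c)$. Hence $c=p$ in a
rigid model.

Conversely, assume $c=p$ and let $r=\Phi(r)$. We show that $r_Ac_t=c_t=c_tr_A$,
by induction on $t$ and for all types simultaneously. By Lemma~\ref{lem:prom},
$\vec r_A^{\;!}$ is a morphism of monoids and of comonoids, with
$\vec r_A^{\;!}\iota_i=\iota_ir_{A_i}$ and $\pi_i\vec r_A^{\;!}=r_{A_i}\pi_i$. So
the induction hypothesis gives $b_t\vec r_A^{\;!}=b_t=\vec r_A^{\;!}b_t$, and we
apply $\dagger$. Summing over $t$, we get $r_A=r_Ac_A=c_A=p_A$.
\end{proof}

\begin{thm}\label{th:taylor}
A model is rigid iff $\intr M_\rho=\intr{\Tay(M)}_\rho$ for every program $M$
and environment $\rho$.
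\end{thm}
\begin{proof}
The case $M=x$ implies rigidity, by Lemma~\ref{lem:rigid}. Conversely, assume
the model rigid. Then
$\intr{\vec y^{\,!}}_{\rho^{\vec y}}=(\sum_i\iota_i\pi_i\snd)^!=(p\,\snd)^!=\snd$.
So for every series $S:B$ and fresh $\vec y$,
\begin{equation}\label{eq:etalaw}
  \intr{\lambda\vec y.\,S\,\vec y^{\,!}}_\rho
  =\Lambda_B\big(\evm_B\tuple{\intr S_\rho\fst,\snd}\big)=\intr S_\rho .
\end{equation}
We reason by induction on $M$. Variables are handled by Lemma~\ref{lem:rigid},
abstractions by Lemma~\ref{lem:coherence}, and sums by linearity. For
$M[N_1,\dots,N_k;N]$, let $\bar S=[\Tay(N_1),\dots,\Tay(N_k)]*\Tay(N)^!$. By
Lemma~\ref{lem:coherence} and \eqref{eq:etalaw}, the expansion denotes
\[
  \intr{\lambda\vec y.\,(\Tay(M)\,\bar S)\,\vec y^{\,!}}_\rho
  =\evm_{A,B}\tuple{\intr{\Tay(M)}_\rho,\intr{\bar S}_\rho}.
\]
By induction, $\intr{\Tay(M)}_\rho=\intr M_\rho$ and
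$\intr{\bar S}_\rho=\intr{N_1}_\rho*\dots*\intr{N_k}_\rho*\intr N_\rho^!$.
\end{proof}

At finite types, this applies to the categories of~\cite{BCVA25} with no
assumption besides the existence of sums.

\begin{cor}\label{cor:anyclosed}
Let $\C$ be a complete closed resource category with an object $o$, and let $M$
be a program over finite types. The interpretation of $M$ in $\C^\an_!$ equals,
as a morphism of $\C$, the interpretation of $\Tay(M)$ in the sense
of~\cite[Section~6.2]{BCVA25}, total constructs being read as iterated unary
ones.
\end{cor}
\begin{proof}
Apply Theorem~\ref{th:taylor} and Lemma~\ref{lem:coherence} in $\C^\an$. We check
in Appendix~\ref{app:analytic} that the resource terms of~\cite{BCVA25} have the
same interpretation in $\C^\an$ as in $\C$.
\end{proof}

\section{Game Semantics as a Rigid Model}
\label{sec:games}

\subsection{The Category of Strategies}

We first recall the definitions of~\cite[Sections~4, 5 and~7]{BCVA25}.

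\paragraph{Arenas and augmentations.}
A negative \definitive{arena} is a countable forest of moves. Roots are minimal
and negative, and polarities alternate along branches. The tensor of arenas is
their disjoint union. The arena $o$ has one move. If $B$ is a tree, $A\tto B$ is
obtained by attaching the trees of $A$ to the root of $B$. We write $A\vdash B$
for $A\otimes B$ with the polarities of $A$ reversed.

A \definitive{configuration} is a finite forest of events, with a display map to
moves that preserves roots and immediate successors. Its order is called
\emph{static}, and its isomorphism class is a \definitive{position}. An
\definitive{augmentation} is a configuration with a second, \emph{dynamic},
forest order containing the static one, such that:
\begin{itemize}
\item dynamic roots are negative, and dynamic leaves are positive;
\item a negative event has at most one positive immediate dynamic successor;
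\item an immediate dynamic link that leaves a positive event, or enters a
  negative one, is an immediate static link (\emph{courtesy}).
\end{itemize}
An \definitive{isogmentation} is an isomorphism class of augmentations. It is
\definitive{pointed} if it has exactly one dynamic root. We write $\Aut$ for
automorphism groups.

\paragraph{Strategies.}
A morphism in $\Strat(A,B)$ is an $\rp$-linear combination of isogmentations on
$A\vdash B$. Let $q$ be an augmentation on $A\vdash B$ and $r$ one on
$B\vdash C$, and let $\varphi$ be an isomorphism between their configurations on
$B$. Their \emph{interaction} is the order on the disjoint union generated by
the two dynamic orders, and by a link from each positive event in $B$ to its
counterpart under $\varphi$. Deleting the events in $B$ gives an augmentation
$r\odot_\varphi q$. Composition is the bilinear extension of
$rq=\sum_\varphi r\odot_\varphi q$, and tensor is that of disjoint union. The
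identity is
\[
  \id_A=\sum_{\mathsf x}\frac1{\#\Aut(\mathsf x)}\,\cc_{\mathsf x},
\]
where $\mathsf x$ ranges over the positions of $A$. The copycat $\cc_{\mathsf x}$
consists of two copies of $\mathsf x$, with a dynamic link from each negative
event to its twin. The pointed identity $p_A$ is the part of this sum in which
$\mathsf x$ is a tree. The pointed morphisms are then the combinations of
pointed isogmentations.

Call \definitive{folding} a map of arenas that sends each tree isomorphically
onto a tree. We can \emph{relabel} a strategy along a folding, on its left or on
its right side, by composing display maps. The strategies $\mu_A$ and $\delta_A$
are $\id_{A\otimes A}$ relabelled along the codiagonal $A\otimes A\to A$, on the
right and on the left respectively. The symmetry is also a relabelled identity,
and $\eta$ and $\epsilon$ are the empty isogmentation. Currying is a bijection on
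isogmentations. It keeps the events and the dynamic order, moves the curried
component to the right, and makes each static root of that component a static
successor of the dynamic root below it.

\begin{thm}[{\cite[Theorems~5.7 and~7.2]{BCVA25}}]
With this structure, $\Strat$ is a closed resource category.
\end{thm}

It is complete by construction.

\subsection{Analyticity and Rigidity}

The construction of $r\odot_\varphi q$ does not inspect the display of the events
in $A$ or $C$. Hence relabelling an outer side commutes with composition. In
particular, composing with an identity relabelled on its outer side performs that
relabelling.

\begin{lem}\label{lem:strat-an}
In $\Strat$, the product $*$ of isogmentations is their disjoint union. Moreover
$\Strat$ is analytic, and countable tensors of arenas are biproducts.
\end{lem}
\begin{proof}
The strategy $\mu(q\otimes q')\delta$ is $q\otimes q'$ relabelled along the
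codiagonals, which is the disjoint union.

A position $\mathsf x$ is a multiset of trees, say the distinct trees
$\mathsf x_1,\dots,\mathsf x_l$ with multiplicities $k_1,\dots,k_l$. Then
$\cc_{\mathsf x}$ is the product of the $\cc_{\mathsf x_j}^{*k_j}$. Its
coefficient in $p_A^!$ is the inverse of
$\prod_jk_j!\,\#\Aut(\mathsf x_j)^{k_j}=\#\Aut(\mathsf x)$. So $p_A^!=\id_A$.

For $P=\bigotimes_jA_j$, let $\iota_j$ and $\pi_j$ be $p_{A_j}$ relabelled along
the inclusion, on the right and on the left respectively. Configurations within
$A_j$ have the same isomorphisms in $A_j$ as in $P$, so $\pi_j\iota_j=pp=p$.
Nonempty configurations within different components are not isomorphic, so
$\pi_k\iota_j=0$ for $k\neq j$. Finally, $\iota_j\pi_j$ is $p_{A_j}$ relabelled
on both sides, and these sum to $p_P$. We have $\iota_jp=\iota_j$ and
$p\pi_j=\pi_j$ by relabelling, and the three equations then show that $\iota_j$
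and $\pi_j$ are bipointed.
\end{proof}

The \definitive{game model} of $\Univ$ interprets a type $A$ as the tree whose
immediate subtrees interpret the arguments of $A$. Thus $P_A=\bigotimes_iA_i$ and
$A=P_A\tto o$, and $\Lambda_A$ is currying.

\paragraph{Evaluation.}
Let $q$ be an augmentation on $W\vdash P_A$. We define $\square q$ on
$A\otimes W\vdash o$ by adding two events $\ominus<\oplus$ dynamically below all
those of $q$. They display to the move of $o$ and to the root of $A$,
respectively. The events of $q$ in $P_A$ now display to the copy of $P_A$ inside
$A$, statically above $\oplus$. We extend $\square$ linearly to strategies.

A \definitive{context} $\Gamma$ is a countable family of distinct variables. We
identify it with the tensor of their arenas, and write $\intr-_\Gamma$ for the
interpretation in the environment $x\mapsto\pi_x$. For $x:A$ in $\Gamma$ and $q$
on $\Gamma\vdash P_A$, let $\square_xq$ on $\Gamma\vdash o$ be $\square q$
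relabelled along the folding $A\otimes\Gamma\to\Gamma$ that sends $A$ to the
component $x$ and fixes $\Gamma$. This is the lifting
of~\cite[Section~4.2]{BCVA25}.

\begin{lem}\label{lem:eval}
We have $\evm_A(A\otimes q)=\square q$ and $\evm_A\tuple{\pi_x,q}=\square_xq$.
\end{lem}
\begin{proof}
A position of $A$ with one root is obtained by adding a root to a position
$\mathsf y$ of $P_A$, and it has the same automorphisms as $\mathsf y$.
Uncurrying its copycat gives $\square\cc_{\mathsf y}$. Hence
$\evm_A=\Lambda_A^{-1}(p_A)=\square\,\id_{P_A}$.

For $r$ on $V\vdash P_A$, let ${\uparrow}r$ on $V\vdash A\tto o$ be obtained from
$\square r$ by currying the component $A$. By naturality of currying, the first
equation amounts to $({\uparrow}\id_{P_A})\,q={\uparrow}q$. So it suffices to
prove $({\uparrow}r)\,q={\uparrow}(rq)$ for all augmentations $q$ on $W\vdash V$
and $r$ on $V\vdash P_A$.

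The augmentations $r$ and ${\uparrow}r$ have the same configuration on $V$, so
both composites are sums over the same $\varphi$. Every event of $q$ is above a
dynamic root of $q$. This root is a negative event in $V$, so in the interaction
it is above its counterpart in $r$. Therefore the interaction of $q$ with
${\uparrow}r$ is that of $q$ with $r$, with $\ominus<\oplus$ added below all
events. Hiding gives $({\uparrow}r)\odot_\varphi q={\uparrow}(r\odot_\varphi q)$.

For the second equation, write
$\tuple{\pi_x,q}=(A\otimes q)\tuple{\pi_x,\id_\Gamma}$. The last factor is
$p_A\otimes\id_\Gamma$ relabelled on the left along $A\otimes\Gamma\to\Gamma$. We
conclude since $\evm_A(p_A\otimes q)=\evm_A(A\otimes q)=\square q$.
\end{proof}

\begin{prop}\label{prop:strat-rigid}
The game model of any universe is rigid.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:eval}, $\Phi(r)_A=\Lambda_A(\square(\vec r_A^{\;!}))$. Here
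$\vec r_A$ is a sum of relabellings of the $r_{A_i}$, promotion takes disjoint
unions, and $\Lambda_A\square$ adds two events. So the coefficient in $\Phi(r)_A$
of an isogmentation with $n$ events depends only on the coefficients, in the
$r_{A_i}$, of isogmentations with fewer than $n$ events. By induction on $n$, any
two fixed points agree.
\end{proof}

\subsection{Compatibility with Taylor Expansion}

The next proposition extends~\cite[Theorem~4.11 and Proposition~7.3]{BCVA25} to
all types, using the same decomposition of augmentations.

\begin{prop}\label{prop:bij}
Let $\Gamma$ be a context. The map $\intr-_\Gamma$ restricts to a bijection
$\sintr-$ from normal long terms of type $A$, with free variables in $\Gamma$, to
pointed isogmentations on $\Gamma\vdash A$. It also restricts to a bijection from
normal long sequences of type $(A_j)_j$ to isogmentations on
$\Gamma\vdash\bigotimes_jA_j$.
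\end{prop}
\begin{proof}
We exhibit three bijections.

(i) An augmentation on $\Gamma\vdash\bigotimes_jA_j$ is the disjoint union of its
dynamic trees. The root of such a tree is negative and statically minimal, so it
displays to the root of some $A_j$. By courtesy, a negative static root is a
dynamic root, so the tree meets no other $A_k$. Hence isogmentations correspond,
through $\iota_{j_1}q_1*\dots*\iota_{j_n}q_n$, to finite multisets of pairs
$(j_k,q_k)$ with $q_k$ pointed on $\Gamma\vdash A_{j_k}$.

(ii) Currying is a bijection from pointed isogmentations on
$\Gamma\otimes P_A\vdash o$ to pointed isogmentations on $\Gamma\vdash A$.

(iii) The map $(x,q)\mapsto\square_xq$ is a bijection onto pointed isogmentations
on $\Gamma\vdash o$. To invert it, consider the dynamic root $\ominus$. It
displays to $o$, and it is the only such event. It is not a leaf. Its immediate
successors are positive by courtesy, so there is exactly one, say $\oplus$. As
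$\ominus$ has no static successor, $\oplus$ is a static root, and it displays to
the root of a unique component $x:A$. Delete $\ominus$ and $\oplus$, and display
the events statically above $\oplus$ in a copy of $P_A$ on the right. By
courtesy, the new dynamic roots were static successors of $\oplus$, hence are
negative. The other conditions are inherited. We obtain an augmentation $q$ on
$\Gamma\vdash P_A$, and this construction is inverse to $\square_x$.

By Lemmas~\ref{lem:strat-an} and~\ref{lem:eval}, these three operations are the
clauses interpreting sequences, total abstractions and head variables. The first
two preserve the total number of events, and the third adds two. So a normal long
term or sequence denotes a single isogmentation with coefficient $1$. By
induction on the number of events, for all contexts simultaneously, each
isogmentation arises exactly once.
\end{proof}

Extending $\sintr-$ linearly, we obtain the identity announced in the
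introduction.

\begin{thm}\label{th:games}
For every program $M$ over any universe, with free variables in $\Gamma$,
\[
  \intr M_\Gamma=\intr{\Tay(M)}_\Gamma=\sintr{\NF(\Tay(M))}
  \qquad\text{in }\Strat.
\]
\end{thm}
\begin{proof}
The first equality follows from Proposition~\ref{prop:strat-rigid} and
Theorem~\ref{th:taylor}. The second follows from Theorem~\ref{th:sound} and
Proposition~\ref{prop:bij}.
\end{proof}

If $M$ is a resource term of~\cite{BCVA25}, with normal form $\sum_is_i$, then
Theorem~\ref{th:sound} and Lemma~\ref{lem:coherence} identify this strategy with
$\sum_i\sintr{s_i}$. That case is~\cite[Corollary~7.4]{BCVA25}.

\paragraph{Coefficients.}
For ordinary $\lambda$-terms, the strategy has a closed form. Define
$m\lhd M$ by induction on the normal long term $m$. We put
$\lambda\vec y.\,x\,\vec n\lhd M$ when $M$ head-reduces to
$\lambda y_0\dots y_{k-1}.\,x\,N_0\cdots N_{l-1}$ and, for each $i$, every element
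$n$ of $\bar n_i$ satisfies $n\lhd N'_i$. Here $(N'_i)_i$ is the list
$N_0,\dots,N_{l-1},y_k,y_{k+1},\dots$ So $m$ is a finite exploration of the fully
$\eta$-expanded B\"ohm tree of $M$, the tree underlying its innocent
strategy~\cite{HO00,KNO02}. The following is an extensional counterpart of the
coefficient formula of~\cite{ER08}.

\begin{cor}
For every $\lambda$-term $M$, typed or untyped,
\[
  \intr M_\Gamma=\sum_{m\lhd M}\frac{1}{\#\Aut\sintr m}\,\sintr m .
\]
\end{cor}
\begin{proof}
Suppose that $M$ has no head normal form. Expanding promotions writes $\intr M$
as a combination of the $\intr s$, for $s$ in the support of the ordinary Taylor
expansion of $M$, which uses unary constructs only. The normal form of that
expansion is the expansion of the B\"ohm tree of $M$~\cite{ER06b,ER08}, here $0$.
Coefficients being positive, each such $s$ reduces to $0$. So $\intr M=0$ by
Theorem~\ref{th:sound}.

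Otherwise, $M$ has the same interpretation as its head normal form. With the
notation above, \eqref{eq:etalaw} and Lemmas~\ref{lem:coherence}
and~\ref{lem:eval} give
\[
  \intr M_\Gamma=\Lambda_A(\square_x(f^!)),\qquad\text{where}\quad
  f=\textstyle\sum_i\iota_i\intr{N'_i}_{\Gamma,\vec y}\,.
\]
Let $q$ have distinct dynamic trees $q_j$, with multiplicities $k_j$. Its
coefficient in $f^!$ is $\prod_jf(q_j)^{k_j}/k_j!$. On the other hand,
$\#\Aut(q)=\prod_jk_j!\,\#\Aut(q_j)^{k_j}$, and $\Lambda_A\square_xq$ has the
same automorphisms as $q$. The formula follows by induction on the number of
events, for all $M$ simultaneously.
\end{proof}

\section{The Universal Property of Strategies}
\label{sec:universal}

\paragraph{Morphisms of models.}
Consider the finite words on the symbols $A$ and $P_A$, for $A\in\Univ$. In a
model $\C$, a word denotes the tensor of its letters. Let $\C_\Univ$ be the
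category with these words as objects and with the homsets of $\C$. When $\Univ$
consists of all types, every negative arena is isomorphic to some $P_A$, so
$\Strat_\Univ$ is equivalent to the whole of $\Strat$.

\begin{defi}
A \definitive{morphism of models} from $\C$ to $\C'$ is a functor
$\C_\Univ\to\C'_\Univ$ that is the identity on objects and linear on homsets, and
that preserves tensors, symmetries, bialgebras, pointed identities, the morphisms
$\iota_i$ and $\pi_i$, and the evaluations $\evm_A$.
\end{defi}

Such a functor preserves $\Lambda_A$, because $\Lambda_A(f)$ is the only pointed
$g$ with $\evm_A(g\otimes P_A)=f$. It therefore preserves the interpretation of
terms and programs.

\begin{thm}\label{th:main}
Let $\Univ$ be a universe and $\C$ a model of $\Univ$. The following are
equivalent:
\begin{enumerate}[(1)]
\item $\C$ is rigid;
\item $\intr M_\rho=\intr{\Tay(M)}_\rho$ in $\C$, for all $M$ and $\rho$;
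\item there is a morphism of models from the game model to $\C$.
\end{enumerate}
This morphism is unique when it exists. Hence the game model is initial among
rigid models.
\end{thm}
\begin{proof}
The equivalence of (1) and (2) is Theorem~\ref{th:taylor}.

Each word $X$ determines a countable family of types: a letter $A$ contributes
$A$, and a letter $P_A$ contributes the arguments of $A$. In every model, $X$ is
a biproduct of this family. Choose variables $\vec x$ for it, and let $\intr-_X$
be the interpretation in the environment $x_j\mapsto\pi_j$. By
Proposition~\ref{prop:bij}, every element of $\Strat(X,Y)$ is a unique linear
combination of the $\intr{\vec m}_X^\Strat$, with $\vec m$ a normal long sequence
over $\vec x$ whose type is the family of $Y$. So there is exactly one linear map
$F:\Strat(X,Y)\to\C(X,Y)$ such that
\begin{equation}\label{eq:F}
  F\big(\intr{\vec m}_X^\Strat\big)=\intr{\vec m}_X^\C
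\end{equation}
for all these $\vec m$. Any morphism of models satisfies \eqref{eq:F}, which
proves uniqueness. By Theorem~\ref{th:sound}, applied in both models,
\eqref{eq:F} extends to all series of long sequences, normal or not.

\emph{(3) implies (1).} For $x:A$, the rigidity of the game model gives
$\intr{x^\eta}_A^\C=F(p_A)=p_A$. This says that $c_A=p_A$, in the notation of the
proof of Lemma~\ref{lem:rigid}. So $\C$ is rigid.

\emph{(1) implies (3).} We show that $F$ preserves each operation, by expressing
that operation in the same way in both models.

\emph{Composition.} Let $\vec y$ be the variables of $Y$, chosen disjoint from
$\vec x$, and let $\vec n$ be a long sequence over $\vec y$. For any $\rho$,
Lemma~\ref{lem:subst}(1) gives
$\intr{\vec n}_{\rho^{\vec y}}=\intr{\vec n}_Y\snd$. Since
$\snd\tuple{\id,u}=u$, Lemma~\ref{lem:subst}(3) yields
\[
  \intr{\vec n}_Y\,\intr{\vec m}_X=\intr{\vec n\tuple{\vec m/\vec y}}_X
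\]
in both models. The right-hand side involves only long sequences. So $F$
preserves composition, by \eqref{eq:F} and bilinearity.

\emph{Products.} In both models, $*$ interprets the union of sequences and $1$
interprets the empty sequence. So $F$ preserves $*$ and $1$, hence promotion.

\emph{Biproducts and pointed identities.} Let $j$ be an index of $X$ and $k$ an
index of $Y$, carrying the same type. Both models are rigid, so in both
$\iota_k\pi_j=\intr{[x_j^\eta]_k}_X$, by Lemma~\ref{lem:rigid}. Thus $F$ preserves
every sum of morphisms $\iota_k\pi_j$. This includes the injections, the
projections, and $p_X=\sum_j\iota_j\pi_j$.

\emph{Structural morphisms.} Let $h$ be an identity, a symmetry, or one of
$\delta$, $\epsilon$, $\mu$, $\eta$, $\fst$, $\snd$, $\inl$, $\inr$. It is a
comonoid morphism, so $h=(ph)^!$ by \eqref{eq:comon}. Moreover $ph$ is the same
sum of morphisms $\iota_k\pi_j$ in both models. For instance,
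$p\delta=\iota_1+\iota_2$, $p\mu=\pi_1+\pi_2$, and $p\epsilon$ and $p\eta$ are
$0$. So $F$ preserves $h$.

\emph{Tensor.} By \eqref{eq:basic},
$f\otimes g=(\inl\,f\,\fst)*(\inr\,g\,\snd)$, which is preserved.

\emph{Evaluation.} On the word $A\,P_A$, with variables $x$ and $\vec y$,
rigidity gives $\intr{x\,\vec y^{\,!}}=\evm_A\tuple{p\,\fst,\snd}=\evm_A$ in both
models. Up to an empty abstraction, $x\,\vec y^{\,!}$ is a series of long terms of
type $o$. So $F$ preserves $\evm_A$.
\end{proof}

\paragraph{The free Taylor category.}
At finite types, the result can be stated without resource categories. Let
$\Strat^{\mathrm{fin}}_!$ be the Taylor category whose objects are finite lists
of finite types, with pointed strategies as morphisms and $\diamond$ as
composition.

\begin{cor}\label{cor:free}
Let $\X$ be a Taylor category over $\rp$ with an object $o$. There is exactly one
functor $\Strat^{\mathrm{fin}}_!\to\X$ that sends each list of types to its
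standard interpretation, is linear on homsets, and preserves projections,
evaluations and $D$.
\end{cor}
\begin{proof}
By Theorem~\ref{th:ccdc}(2), we may assume $\X=\C_!$ with $\C$ analytic and weakly
closed. The model of finite types determined by $o$ is rigid, so
Theorem~\ref{th:main} provides a morphism $F$. It preserves pointed morphisms and
all the operations defining the structure of $\C_!$. It therefore restricts to a
functor as required.

For uniqueness, \eqref{eq:higher} and \eqref{eq:basic} give
\[
  \intr{x\,([n_1]_{i_1}*\dots*[n_k]_{i_k})}_\Gamma=
  \partial^k\evm_A\big((\pi_x,0);\,(0,\iota_{i_1}\intr{n_1}_\Gamma),\dots,
  (0,\iota_{i_k}\intr{n_k}_\Gamma)\big),
\]
where $\iota_if$ is the tuple with $f$ at index $i$ and $0$ elsewhere. By
induction, any functor as in the statement preserves the interpretation of normal
long terms. By Proposition~\ref{prop:bij}, every morphism of
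$\Strat^{\mathrm{fin}}_!$ is a tuple of linear combinations of these.
\end{proof}

At infinite types, rigidity is a real restriction.

\begin{exa}\label{ex:rel}
Write $\Mf(X)$ for the set of finite multisets on $X$. Take countable sets as
objects, and $\rp$-matrices indexed by $\Mf(X)\times\Mf(Y)$ as morphisms. This is
the full subcategory on the objects ${!X}$ of the weighted relational
model~\cite{LMMP13}. It is a resource category by the construction of~\cite{B24},
with $p_X$ the diagonal matrix of singletons. It is analytic, since $p_X^{*n}$ is
$n!$ times the diagonal matrix of multisets of size $n$. Disjoint unions are
biproducts. The set $\Mf(X)$ is an exponential of a singleton by $X$, and
$\dagger$ is transposition.

So any countable set $E$ with a bijection $E\simeq\Mf(\mathbb N\times E)$ gives a
model of $\{o,U\}$. Write $e\prec d$ when some $(i,e)$ occurs in $d$. \emph{This
model is rigid iff $\prec$ is well-founded.} Indeed, the entry of $\Phi(r)_U$ at
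$(d,d')$ depends only on the entries of $r_U$ at pairs $(e',e)$ with $e'\prec d'$
and $e\prec d$. This gives uniqueness of fixed points in the well-founded case.
Conversely, the diagonal matrix of the well-founded part of $E$ always gives a
fixed point.

For the least solution $E$, Theorem~\ref{th:main} thus yields a functor from
strategies to weighted relations, preserving the semantics of all untyped
programs. If instead $E$ is generated from an element $d=[(0,d)]$, there is no
morphism of models, and $\intr{x^\eta}\neq\intr x$.
\end{exa}

\section{Concluding remarks}
\label{sec:conclusion}

Rigidity enters the construction of $F$ only through $\eta$-expansion. In any
model, \eqref{eq:F} defines a linear map that preserves composition. It sends the
pointed copycat on $A$ to the idempotent $c_A$ of Lemma~\ref{lem:rigid}, which
one may read as the part of $A$ that finite dialogues can explore. In
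Example~\ref{ex:rel}, this is the well-founded part of $E$.

Two questions remain outside our results. First, we assume that all countable
sums exist, which excludes models such as finiteness spaces and probabilistic
coherence spaces. There, $F$ could at best be defined on a subcategory of
strategies, and we have not identified it. Second, Theorem~\ref{th:ccdc}(2)
produces a weakly closed resource category. This suffices for every
interpretation above, but we do not claim that this category is monoidal closed.

\appendix

\section{Proof of the representation of Taylor categories}
\label{app:converse}

We prove Theorem~\ref{th:ccdc}(2). Let $\X$ be a Taylor category, whose morphisms
we write with variables. We represent bags by the differential operators they
induce, in the spirit of the reading of exponentials as spaces of
distributions~\cite{BET12}.

\paragraph{Operators.}
An \emph{operator} $\phi:A\to B$ is a family of maps
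\[
  \X(V\times B,Z)\to\X(V\times A,Z),\qquad g\mapsto\phi[g],
\]
indexed by objects $V$ and $Z$. We call $v\in V$ the parameter. Operators compose
by $(\psi\phi)[g]=\phi[\psi[g]]$, and linear combinations are taken pointwise.
The whiskerings $C\otimes\phi$ and $\phi\otimes C$ treat the variable of type $C$
as an additional parameter. For $f\in\X(A,B)$, set
\[
  Jf[g](v,a)=g(v,f(a)),\qquad p_A[g](v,a)=\partial g((v,0);(0,a)).
\]
Let $\C$ consist of the operators generated by the $Jf$ and the whiskerings of the
$p_A$, under composition and countable linear combinations. It is stable under
whiskering. Its operators have three properties.
\begin{enumerate}[(a)]
\item They are linear in $g$, and commute with substitution in the parameter.
\item If $l(v,z)$ satisfies $\partial l((v,z);(0,z'))=l(v,z')$, then
  $\phi[l(v,g)]=l(v,\phi[g])$.
\item Two operators acting on disjoint variables commute.
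\end{enumerate}
For the $Jf$, (a) and (b) are immediate. For derivatives they follow from the
linearity of $D$ and the chain rule. For generators, (c) follows from (a) if one
of them is a substitution, and from the symmetry in (D4) otherwise. All three
properties are stable under composition and linear combinations. For (b), this
uses the fact that such an $l$ is linear in $z$, by (D1).

By (c), the two whiskerings define a bifunctor $\otimes$, which is the product on
objects. With the structural isomorphisms given by $J$, which are natural by (a),
$\C$ is symmetric monoidal and $J$ is a strict symmetric monoidal functor.
Composition and tensor are bilinear.

\paragraph{Resource structure.}
Each object of $\X$ is a bialgebra for the diagonal and addition, compatibly with
products, and $J$ transports this structure to $\C$. The operator $p_A$ is
idempotent by (D4). Omitting the parameter, the first two laws of \eqref{eq:pid}
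read
\begin{align*}
  \partial g((0,0);(a,a))&=\partial g((0,0);(a,0))+\partial g((0,0);(0,a)),\\
  \partial g(0;a_1+a_2)&=\partial g(0;a_1)+\partial g(0;a_2),
\end{align*}
and they hold by (D1). The last two say that constants have derivative $0$ and
that $\partial g(0;0)=0$. So $\C$ is a complete resource category.

To compute $p^{*n}[g]$, we form $g(v,a_1+\dots+a_n)$, differentiate at $0$ once
in each $a_i$, and set all directions to $a$. By the chain rule,
\[
  p^{*n}[g](v,a)=\partial^ng((v,0);(0,a),\dots,(0,a)).
\]
Hence (D6) gives $p^!=\id$, and $\C$ is analytic.

\paragraph{Pointed operators.}
For $f\in\X(A,B)$, set $\hat f=p_B\,Jf$. Then $\hat f[\id_B]=f$. Conversely, let
$\phi:A\to B$ be pointed and let $f=\phi[\id_B]$. For any $g$, the map $l=p[g]$
satisfies the hypothesis of (b), by (D4). So
$\phi[g]=\phi[l]=l(v,f(a))=\hat f[g]$. Thus $f\mapsto\hat f$ is a linear
bijection $\X(A,B)\simeq\C_\bullet(A,B)$. Evaluating at the identity shows that
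\begin{equation}\label{eq:hat}
  \hat g\,\phi=\widehat{\phi[g]}\qquad\text{for every $\phi$ in $\C$.}
\end{equation}
Since $Jf$ is a comonoid morphism, \eqref{eq:comon} gives $\hat f^{\,!}=Jf$. So
$\hat g\diamond\hat f=\widehat{g\circ f}$, and we have an isomorphism
$\X\cong\C_!$, which preserves projections. It preserves $D$, since
$D\hat f=\hat f\mu(A\otimes p)$ and $(A\otimes p)[f(a_1+a_2)]=Df$.

Finally, (D5) shows that the evaluation map of $\X$ satisfies the hypothesis of
(b) in its function argument. By (a), (b) and \eqref{eq:hat}, the currying of $\X$
is then natural with respect to every operator of $\C$. So $\C$ is weakly closed,
with the exponentials of $\X$. \qed

\section{Construction of the analytic part}
\label{app:analytic}

We prove Theorem~\ref{th:ccdc}(3). Let $\C$ be a complete closed resource
category.

\paragraph{The category.}
Consider pairs $(A,r)$, where $r$ is any pointed identity on $A$. By
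Lemma~\ref{lem:prom}, $r^!$ is a bialgebra endomorphism with $rr^!=r=r^!r$. It is
idempotent, since $r^!r^!=(rr^!)^!=r^!$. A morphism $(A,r)\to(B,s)$ is an
$f:A\to B$ such that $s^!fr^!=f$, and the identity of $(A,r)$ is $r^!$.

By Lemma~\ref{lem:tensor}, setting $(A,r)\otimes(B,s)=(A\otimes B,r\oplus s)$
agrees with the tensor of the idempotent completion, and the unit is $(I,0)$. The
object $(A,r)$ inherits the bialgebra $(\delta r^!,\epsilon,r^!\mu,\eta)$, on
which $r$ is a pointed identity. Pairings and products are computed as in $\C$.
So these pairs form an analytic resource category.

Any idempotent $s$ with $s=p_Bsp_B$ is a pointed identity, as one sees by
composing \eqref{eq:pid} with $s$. Call such a pair $(B,s)$ \emph{basic}. We let
$\C^\an$ be the full subcategory on finite tensors of basic pairs.

\paragraph{Exponentials.}
Let $(A,r)$ be any object, and $(B,s)$ a basic one. Then $t=r^!\tto s$ is
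idempotent, and $(A\tto B,t)$ is basic because $p_{A\tto B}=\id\tto p_B$. For any
$(W,w)$ and any $f:W\otimes A\to B$ in $\C$,
\[
  t\,\Lambda(f)\,w^!=\Lambda\big(s\,f\,(w^!\otimes r^!)\big).
\]
So the currying of $\C$ restricts to a natural bijection between pointed
morphisms $(W,w)\otimes(A,r)\to(B,s)$ and pointed morphisms
$(W,w)\to(A\tto B,t)$. This gives exponentials of basic pairs. Finite tensors are
biproducts, so a tensor of exponentials by $(A,r)$ is an exponential of the
tensor. Hence $\C^\an$ is weakly closed. \qed

\paragraph{Comparison of interpretations.}
We finish the proof of Corollary~\ref{cor:anyclosed}. In $\C^\an$, a finite type
$A$ denotes $(A,r_A)$, where $A$ is its interpretation in $\C$, $r_o=p_o$ and
$r_{A\to B}=r_A^!\tto r_B$. Write $f\cdot u=\evm\tuple{f,u}$, using the evaluation
of $\C$. Then
\[
  (r_{A\to B}f)\cdot u=r_B\,(f\cdot r_A^!u),\qquad
  (p_{A\tto B}f)\cdot u=p_B\,(f\cdot u).
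\]
The terms of~\cite{BCVA25} are abstractions, applications and fully applied
variables, and we argue by induction on them. Both interpretations send an
abstraction to the currying of its body. Both send an application to $f\cdot u$,
because $r_{A\to B}f=f$ for $f$ pointed in $\C^\an$. For
$x\,\bar t_1\cdots\bar t_n$ of type $o$, let $u_i$ interpret $\bar t_i$, and let
$v_x$ be the projection of $\C$ from the context onto $x:A$. By the second
equation above, the interpretation of~\cite{BCVA25} is
$p_o(v_x\cdot u_1\cdots u_n)$. Ours is $(r_Av_x)\cdot u_1\cdots u_n$. They agree
by the first equation, since $r_{A_i}^!u_i=u_i$. \qed

\end{document}
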